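\documentclass[a4paper,11pt,DIV=13,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Index and nullity of prismatic minimal surfaces via a Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

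\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karpukhin and Schulz, found independently by Tran, that a free boundary minimal $k$-noid in the unit ball with prismatic symmetry has Morse index $2k$ and nullity $3$. For two types of symmetric variations, a scalar Neumann problem turns the second variation of area into a sum of squares, and this determines the nonpositive spectrum. The argument needs no Teichm\"uller theory, no characters and no theorem on the first Steklov eigenvalue. It also applies to the Lawson surfaces $\xi_{1,k-1}$.
\end{abstract}

\section{Introduction}

A compact surface in the closed unit ball $\B^3$ is a \emph{free boundary minimal surface} if it has zero mean curvature and its boundary lies on the unit sphere, which it meets at right angles. The second variation of area at such a surface, or at a closed minimal surface in $\Sp^3$, is a quadratic form with discrete spectrum. The \emph{Morse index} counts its negative eigenvalues, and the \emph{nullity} is the multiplicity of the eigenvalue zero. Exact values are scarce. They include the following.
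\begin{itemize}[nosep]
\item The flat disc has index $1$, and the critical catenoid has index $4$ \cite{Dev,SZ,Tran20}.
\item The Lawson surface $\xi_{1,k-1}\subset\Sp^3$, $k\geq3$, has index $2k+1$ by Kapouleas and Wiygul \cite{KW}.
\item Prismatic $k$-noids in $\B^3$ have index $2k$ by Karpukhin and Schulz \cite{KS} and Tran \cite{Tran26}.
\item Platt, Schulz and Wood \cite{PSW} found a surface in $\B^3$ without symmetries which has index $180$.
\end{itemize}
Our aim is an elementary proof of the third result. The two existing proofs combine three techniques.

\emph{Partitioning.} Cutting a surface into pieces with Dirichlet or Neumann conditions bounds its index from below or above. This goes back to Montiel and Ros \cite{MR}. Carlotto, Schulz and Wiygul \cite[Proposition~4.2]{CSW} obtained in this way the sharp lower bound for prismatic surfaces.

\emph{Comparison with energy.} Ejiri and Micallef \cite{EM} showed that the second variations of area and energy agree on infinitesimally conformal variations. They deduced that the area index exceeds the energy index by at most the dimension of Teichm\"uller space. Lima \cite{Lima} treated free boundaries. For $k$-noids the energy index is controlled by theorems on the first Steklov eigenspace \cite{McG,KM,Seo}, and the resulting upper bound $3k-3$ is too large when $k\geq4$.

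\emph{Counting by symmetry type.} Both \cite{KS} and \cite{Tran26} close this gap by making the comparison equivariant and analysing the representation of the symmetry group on the Teichm\"uller directions. Karpukhin and Schulz use the Eichler trace formula, while Tran uses circle domains and the measurable Riemann mapping theorem. A nodal domain argument then excludes the remaining symmetry types, and a further step gives the nullity.

\subsection{Main results}

We prove \cite[Theorem~1.1]{KS} in full. The prismatic group is described in Definition~\ref{def:G}.

\begin{theorem}\label{thm:main}
Let $k\geq3$, and let $\Sigma\subset\B^3$ be a properly embedded free boundary minimal surface with genus zero and $k$ boundary components which is invariant under the prismatic group $G$ of order $4k$. Then its Morse index is $2k$, its nullity is $3$, and its $G$-equivariant index is $1$.
\end{theorem}

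Such surfaces exist for all $k\geq3$ \cite{FPZ,KKMS}. With small changes, the proof also gives \cite[Theorem~1.3]{KS}, which contains the result of \cite{KW}.

\begin{theorem}\label{thm:lawson}
Let $k\geq3$, and let $M\subset\Sp^3$ be a closed embedded minimal surface of genus $k-1$. Suppose that $M$ is invariant under $G$, acting on $(x_1,x_2,x_3)$, and under $x_4\mapsto-x_4$. Then its Morse index is $2k+1$ and its nullity is $6$.
\end{theorem}

\begin{remark}
The further result of \cite{KS} on antiprismatic surfaces of genus one is not treated here.
\end{remark}

\subsection{Strategy of the proof}

We keep the identity behind \cite{EM}, but construct the conformal variations by hand. Given a function $u$, we solve $\Delta\psi=\abs{A}^2u$ with Neumann conditions, where $A$ is the shape operator. Away from the umbilics,
\[
V=u\nu+A^{-1}\nabla\psi
\]
is then a conformal variation. The only umbilics of $\Sigma$ are its two points on the axis of rotation, and for suitably symmetric $u$ the field $V$ is smooth there. Its relevant components vanish on planes of symmetry. Dividing them by the linear functions defining these planes writes their second variation as a sum of squares.

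We use this twice: for $G$-invariant functions, and for functions that are odd under the horizontal reflection and one vertical reflection. In the second case we first add a harmonic field to $\nabla\psi$. Partitioning then yields index and nullity together.

Several ideas are borrowed. Lemma~\ref{lem:identity} is the identity of \cite{EM,Lima}, and Lemma~\ref{lem:potential} rewrites their conformality equation as a scalar one. Comparing odd functions with the coordinate function of a mirror, as in Lemma~\ref{lem:mirror}, is due to Choe and Soret \cite{CS} and McGrath \cite{McG}. The splitting by parity is as in \cite{KW,KS,Tran26}, and the umbilics on the axis also appear in \cite{Tran26}. The first step of Proposition~\ref{prop:doubly} uses Hopf's lemma in place of the nodal arguments of \cite{HHHN,KS,Tran26}. All of this is proved below from textbook facts on elliptic equations and Riemann surfaces.

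\section{Conformal variations of free boundary minimal surfaces}\label{sec:conformal}

Let $\Sigma\subset\B^3$ be a properly embedded free boundary minimal surface other than a flat disc. It is orientable, and it is connected by \cite[Lemma~2.4]{FL}. We write $x$ for the position vector, $\nu$ for a unit normal, $A=-d\nu$ for the shape operator and $J$ for the rotation of tangent planes by $\pi/2$. The outward conormal is $\eta=x$. Differentiating $\ip{\nu,x}=0$ along $\partial\Sigma$ shows that $\partial\Sigma$ is a line of curvature. On $H^1(\Sigma)$ we consider the forms
\[
Q(u)=\int_\Sigma\bigl(\abs{\nabla u}^2-\abs{A}^2u^2\bigr)-\int_{\partial\Sigma}u^2,
\qquad
S(f)=\int_\Sigma\abs{\nabla f}^2-\int_{\partial\Sigma}f^2 .
\]
The form $Q$ is the second variation of area along $u\nu$. Its \emph{eigenfunctions} are the smooth solutions of $\Delta u+\abs{A}^2u=-\lambda u$ with $\partial_\eta u=u$, and those with $\lambda=0$ are the \emph{Jacobi fields}. For each $e\in\R^3$, the rotations about $e$ give the Jacobi field $r_e=\ip{e\times x,\nu}$. By the spectral theorem, a function with $Q\leq0$ that is $L^2$-orthogonal to all eigenfunctions with $\lambda<0$ is a Jacobi field.

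\begin{definition}
Let $u$ be a smooth function, and let $Y$ be a smooth vector field on $\Sigma$ that is tangent to $\partial\Sigma$ along the boundary. The map $V=u\nu+Y\colon\Sigma\to\R^3$ is a \emph{conformal variation} if the endomorphism $\nabla Y-uA$ commutes with $J$.
\end{definition}

\begin{lemma}\label{lem:identity}
If $V=(V_1,V_2,V_3)=u\nu+Y$ is a conformal variation, then $Q(u)=\sum_iS(V_i)$.
\end{lemma}

\begin{proof}
Put $B=\nabla Y-uA$, so that $dV(w)=Bw+\ip{\nabla u+AY,w}\nu$. As $B$ commutes with $J$, we have $\abs{B}^2=2\det B=(\tr B)^2-\tr(B^2)$. Since $\tr A=0$, the Codazzi equation gives $\tr(A\nabla Y)=\dv(AY)$, and so
\[
\abs{B}^2=(\dv Y)^2-\tr\bigl((\nabla Y)^2\bigr)+2u\dv(AY)-\abs{A}^2u^2 .
\]
If $K$ is the Gauss curvature, the Ricci identity and the Gauss equation read
\[
(\dv Y)^2-\tr\bigl((\nabla Y)^2\bigr)=\dv\bigl((\dv Y)Y-\nabla_YY\bigr)+K\abs{Y}^2,
\qquad K\abs{Y}^2=-\abs{AY}^2 .
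\]
Adding $\abs{\nabla u+AY}^2$ to $\abs{B}^2$, we obtain
\begin{equation}\label{eq:pointwise}
\abs{dV}^2=\abs{\nabla u}^2-\abs{A}^2u^2+\dv Z,\qquad Z=2uAY+(\dv Y)Y-\nabla_YY .
\end{equation}
Along the boundary, $Y$ and $AY$ are tangent to $\partial\Sigma$, so $\ip{Z,\eta}=\ip{Y,\nabla_Y\eta}=\abs{Y}^2$. Now integrate \eqref{eq:pointwise} and subtract $\int_{\partial\Sigma}\abs{V}^2=\int_{\partial\Sigma}(u^2+\abs{Y}^2)$.
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $\xi$ be a nonzero linear function such that $\Sigma$ meets the plane $\{\xi=0\}$ orthogonally. If $f\in C^\infty(\Sigma)$ vanishes on this plane, then $S(f)\geq0$, with equality only if $f$ is a multiple of~$\xi$.
\end{lemma}

\begin{proof}
The curves $\Sigma\cap\{\xi=0\}$ are regular level curves, orthogonal to $\partial\Sigma$. Hence $f=w\xi$ with $w$ smooth, and $\abs{\nabla f}^2=\xi^2\abs{\nabla w}^2+\ip{\nabla(w^2\xi),\nabla\xi}$. Since $\Delta\xi=0$ and $\partial_\eta\xi=\xi$, integration by parts gives $S(f)=\int_\Sigma\xi^2\abs{\nabla w}^2$.
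\end{proof}

In a conformal coordinate $z$, write the metric as $\mu\abs{dz}^2$ and the second fundamental form as $\operatorname{Re}(\varphi\,dz^2)$. The \emph{Hopf differential} $\varphi\,dz^2$ is holomorphic. Its zeros are the umbilics, and $A$ is invertible elsewhere.

\begin{lemma}\label{lem:potential}
Assume that $\partial\Sigma$ contains no umbilic, and let $u\in C^\infty(\Sigma)$. Let $X$ be a smooth vector field, tangent to $\partial\Sigma$, which locally has the form $X=\nabla\psi$ with $\Delta\psi=\abs{A}^2u$. At every zero of $\varphi$, of order $d$ say, assume that $\partial_z^m\psi=0$ for $1\leq m\leq d$. Then $Y=A^{-1}X$ extends smoothly to $\Sigma$, and $u\nu+Y$ is a conformal variation.
\end{lemma}

\begin{proof}
The field $Y$ is tangent to $\partial\Sigma$ because $\partial\Sigma$ is a line of curvature. Identify tangent vectors with complex numbers via $dz$. Then $Aw=\overline{\varphi w}/\mu$, $\abs{A}^2=2\abs{\varphi}^2/\mu^2$ and $\nabla\psi=2\psi_{\bar z}/\mu$. The equations $AY=\nabla\psi$ and $\Delta\psi=\abs{A}^2u$ become
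\[
\varphi Y=2\psi_z,\qquad 2\psi_{z\bar z}=u\abs{\varphi}^2/\mu .
\]
Thus $Y_{\bar z}=u\bar\varphi/\mu$ away from the umbilics. This says that $w\mapsto Y_{\bar z}\bar w$, the antilinear part of $\nabla Y$, equals $uA$. Hence $\nabla Y-uA$ commutes with $J$.

Near an umbilic, choose a smooth solution $Y_0$ of $\partial_{\bar z}Y_0=u\bar\varphi/\mu$. Then $2\psi_z-\varphi Y_0$ is holomorphic, and by hypothesis it vanishes to order at least $d$. So $Y-Y_0=(2\psi_z-\varphi Y_0)/\varphi$ extends holomorphically across the umbilic.
\end{proof}

\section{Surfaces with prismatic symmetry}

\begin{definition}\label{def:G}
Let $k\geq3$ and $\theta=2\pi/k$. Let $R$ be the rotation by $\theta$ about the $x_3$-axis, and let $\sigma$ and $\tau$ be the reflections in $\{x_2=0\}$ and $\{x_3=0\}$. Then $R$ and $\sigma$ generate the dihedral group $\dih_k$, and $G=\dih_k\times\ip{\tau}$ is the \emph{prismatic group}. Its \emph{mirrors} are the planes of its $k+1$ reflections.
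\end{definition}

\subsection{Free boundary minimal \texorpdfstring{$k$}{k}-noids}\label{sec:knoid}

Let $\Sigma$ be as in Theorem~\ref{thm:main}. Lemma~\ref{lem:structure} in the appendix establishes the following facts. The surface meets each mirror orthogonally, and $G$ preserves $\nu$. Its only umbilics are two interior points $q$ and $\tau q$ on the $x_3$-axis, the \emph{poles}. They have horizontal tangent planes, and $\varphi$ vanishes there to order $k-2$. The rotation $R$ permutes the boundary components cyclically, and $r_e\not\equiv0$ for $e\neq0$. We choose $q$ with $q_3>0$.

Put $Tf=f\circ R+f\circ R^{-1}$. At a pole we use a conformal coordinate in which $R$ is $z\mapsto e^{\pm i\theta}z$. Then $\partial_z^m(Tf)(0)=2\cos(m\theta)\,\partial_z^mf(0)$, so for any integer $\ell$,
\begin{equation}\label{eq:jet}
Tf=2\cos(\ell\theta)f\quad\Longrightarrow\quad\partial_z^mf(0)=0\ \text{ unless } m\equiv\pm\ell\pmod k .
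\end{equation}

\begin{proposition}[Invariant functions]\label{prop:invariant}
On $G$-invariant functions, the first eigenvalue of $Q$ is negative and the second is positive.
\end{proposition}

\begin{proof}
The first is negative because $Q(1)<0$. If the second is not positive, some combination $u\neq0$ of the first two invariant eigenfunctions satisfies $\int_\Sigma\abs{A}^2u=0$ and $Q(u)\leq0$. Solve
\begin{equation}\label{eq:neumann}
\Delta\psi=\abs{A}^2u\ \text{ in }\Sigma,\qquad \partial_\eta\psi=0\ \text{ on }\partial\Sigma,\qquad \int_\Sigma\psi=0 .
\end{equation}
The solution is unique, hence $G$-invariant. By \eqref{eq:jet} with $\ell=0$, Lemma~\ref{lem:potential} applies to $X=\nabla\psi$. The resulting conformal variation $V$ satisfies $V\circ\gamma=\gamma V$ for all $\gamma\in G$. In particular, $V_2$ is $\sigma$-odd, $V_3$ is $\tau$-odd, and
\begin{equation}\label{eq:rotate}
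V_2\circ R^{\pm1}=\pm\sin\theta\,V_1+\cos\theta\,V_2 .
\end{equation}
Apply $S$ to both equations \eqref{eq:rotate} and add. Since $S$ is $R$-invariant and $\sin\theta\neq0$, this gives $S(V_1)=S(V_2)$. Lemma~\ref{lem:identity} now yields
\[
0\geq Q(u)=2S(V_2)+S(V_3).
\]
By Lemma~\ref{lem:mirror}, $V_2=ax_2$ and $V_3=bx_3$ for constants $a,b$, and then $V_1=ax_1$ by \eqref{eq:rotate}. On the boundary, $0=\ip{V,x}=a+(b-a)x_3^2$. Since $\partial\Sigma$ has at least three components, it does not lie in two circles, so $x_3^2$ is not constant on it. Therefore $a=b=0$ and $u=0$, a contradiction.
\end{proof}

\begin{proposition}[Doubly odd functions]\label{prop:doubly}
Let $\gamma\in\dih_k$ be a reflection. Every eigenfunction with $\lambda\leq0$ that is odd under both $\gamma$ and $\tau$ equals $r_e$ for some horizontal vector $e$.
\end{proposition}

\begin{proof}
After rotating the coordinates we may assume $\gamma=\sigma$. Functions odd under $\sigma$ and $\tau$ correspond to functions on $\Omega=\Sigma\cap\{x_2\geq0,\ x_3\geq0\}$ that vanish on the two mirrors. This surface with corners is connected, being the image of $\Sigma$ under $x\mapsto(x_1,\abs{x_2},\abs{x_3})$. So the lowest eigenvalue in this class is simple, and it has an eigenfunction $u$ that is positive inside $\Omega$. The Jacobi field $r_{e_1}\neq0$ belongs to the class. It therefore suffices to prove $Q(u)\geq0$, for then $u$ is a multiple of $r_{e_1}$.

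\emph{Step 1: the symmetry of $u$.} The function $Tu$ has the same parities as $u$ and solves the same eigenvalue problem, so it is a multiple of $u$. Hopf's boundary point lemma gives $du(q)\neq0$, while $d(Tu)(q)=2\cos\theta\,du(q)$. Hence $Tu=2\cos\theta\,u$. By oddness $\int_\Sigma\abs{A}^2u=0$, so \eqref{eq:neumann} has a solution, which we call $\psi_0$. By uniqueness, $\psi_0$ is odd under $\sigma$ and $\tau$, and $T\psi_0=2\cos\theta\,\psi_0$. In particular, $\nabla\psi_0(q)$ is a multiple of $e_2$.

\emph{Step 2: a harmonic correction.} Let $h=(h_1,h_2)\colon\Sigma\to\R^2$ be the harmonic map that takes the constant value $\int_\Gamma(x_1,x_2)$ on each boundary component $\Gamma$. By uniqueness, $h$ is $\tau$-even and $\dih_k$-equivariant. Thus $h_1$ is even under $\sigma$ and $\tau$ and satisfies $Th_1=2\cos\theta\,h_1$, while $h_2$ is $\sigma$-odd.

A boundary component that meets $\{x_2=0\}$ is $\sigma$-invariant, so $h_2$ vanishes on it. At most two components are $\sigma$-invariant, because $R$ permutes the components cyclically and $\sigma R=R^{-1}\sigma$. On each remaining component, $h_2$ has the strict sign of $x_2$. The maximum principle and Hopf's lemma on the connected half $\Sigma\cap\{x_2\geq0\}$ now give $dh_2(q)\neq0$. Since $dh(q)$ commutes with $R$ and $\sigma$, it is a nonzero multiple of the identity. So $J\nabla h_1(q)$ is a nonzero multiple of $e_2$, and we can choose $t\in\R$ such that
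\[
X=\nabla\psi_0+t\,J\nabla h_1
\]
vanishes at $q$.

\emph{Step 3: the sign of $Q(u)$.} The field $X$ is tangent to $\partial\Sigma$, since $h_1$ is locally constant there. Locally $J\nabla h_1$ is the gradient of a harmonic function, so $X=\nabla\psi$ with $\Delta\psi=\abs{A}^2u$. Reflections reverse $J$, hence
\[
X\circ\sigma=-\sigma X,\qquad X\circ\tau=-\tau X .
\]
Thus $X$ vanishes at both poles. Near a pole, normalise $\psi(0)=0$. Since $R$ preserves $J$, we have $T\psi=2\cos\theta\,\psi$. Now $\partial_z^m\psi(0)$ vanishes for $m=1$ by the choice of $t$, and for $2\leq m\leq k-2$ by \eqref{eq:jet}.

Lemma~\ref{lem:potential} provides a conformal variation $V=u\nu+A^{-1}X$ with $V\circ\sigma=-\sigma V$ and $V\circ\tau=-\tau V$. So $V_1$ and $V_2$ are $\tau$-odd, and $V_3$ is $\sigma$-odd. Lemmas~\ref{lem:identity} and~\ref{lem:mirror} give $Q(u)\geq0$.
\end{proof}

It remains to count. The mirrors cut $\Sigma$ into $4k$ congruent pieces. Let $D_1,\ldots,D_{2k}$ be the pieces in $\{x_3\geq0\}$, and let $u_0$ be the first $G$-invariant eigenfunction. Let $E^+$ and $E^-$ be the spans of the $\tau$-even and the $\tau$-odd eigenfunctions with $\lambda\leq0$.

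\begin{corollary}\label{cor:partition}
If $u$ lies in $E^+$ or in $E^-$ and $\int_{D_j}uu_0=0$ for all $j$, then $u=0$.
\end{corollary}

\begin{proof}
Reflecting $u|_{D_j}$ evenly across the mirrors gives a $G$-invariant Lipschitz function $v_j$ orthogonal to $u_0$. By Proposition~\ref{prop:invariant}, $Q(v_j)>0$ unless $v_j=0$. But $\sum_jQ(v_j)=2k\,Q(u)\leq0$.
\end{proof}

\begin{proposition}[Even part]\label{prop:even}
On $\tau$-even functions, $Q$ has index $2k-1$ and nullity $1$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:partition} gives $\dim E^+\leq2k$. For the lower bound we argue as in \cite{MR,CSW}. The Jacobi field $r=r_{e_3}$ is $\tau$-even and odd under every reflection in $\dih_k$. Let $w_j$ equal $r$ on $D_j\cup\tau D_j$ and zero elsewhere. These $2k$ functions are nonzero and lie in $H^1(\Sigma)$. The form $Q$ vanishes on their span, because $Q(w_i,w_j)=0$ for $i\neq j$ and $Q(w_j,w_j)=Q(r,w_j)=0$.

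An element of this span that is orthogonal to all $\tau$-even eigenfunctions with $\lambda<0$ is a Jacobi field. It agrees with a multiple of $r$ on an open set, hence everywhere by unique continuation. So the even index is at least $2k-1$. Together with $r$, this exhausts $E^+$.
\end{proof}

\begin{proposition}[Odd part]\label{prop:odd}
On $\tau$-odd functions, $Q$ has index $1$ and nullity $2$.
\end{proposition}

\begin{proof}
The space $\mathcal R=\{r_e: e\perp e_3\}\subset E^-$ is two-dimensional and $\dih_k$-invariant. Let $u\in E^-$ be an eigenfunction. By Proposition~\ref{prop:doubly}, $u-u\circ\gamma\in\mathcal R$ for every reflection $\gamma\in\dih_k$. Reflections generate $\dih_k$, so this holds for all $\gamma\in\dih_k$. Averaging over $\gamma$ shows that $E^-$ is the sum of $\mathcal R$ and its subspace of $\dih_k$-invariant functions.

On that subspace the $2k$ integrals in Corollary~\ref{cor:partition} coincide, so its dimension is at most $1$. Hence $\dim E^-\leq3$. Since $\mathcal R$ consists of Jacobi fields and $Q(x_3)=-\int_\Sigma\abs{A}^2x_3^2<0$, the claim follows.
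\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:even} and~\ref{prop:odd} give index $2k$ and nullity $3$. As $G$ preserves $\nu$, the variation $u\nu$ is equivariant exactly when $u$ is invariant. So the equivariant index is $1$ by Proposition~\ref{prop:invariant}.
\end{proof}

\subsection{Closed minimal surfaces in the round sphere}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:lawson}]
As in Lemma~\ref{lem:structure}\,\ref{it:mirror}, $M$ meets all its mirrors orthogonally. The half $\Sigma=M\cap\{x_4\geq0\}$ is connected, and $\chi(\Sigma)=2-k$. Its boundary is a geodesic line of curvature with conormal $\eta=-e_4$. The eigenfunctions on $M$ that are even in $x_4$ correspond to those of $Q$ on $\Sigma$, where now
\[
Q(u)=\int_\Sigma\bigl(\abs{\nabla u}^2-(\abs{A}^2+2)u^2\bigr),\qquad S(f)=\int_\Sigma\bigl(\abs{\nabla f}^2-2f^2\bigr).
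\]
Propositions~\ref{prop:even} and~\ref{prop:odd} hold for this $\Sigma$, with the following changes in the proofs.
\begin{itemize}
\item In Lemma~\ref{lem:structure} the axis is the circle $\{x_1=x_2=0\}$, and its points on $\Sigma$ avoid $\{x_3=0\}$ and $\{x_4=0\}$. The proof again shows that $\Sigma/\ip{R}$ is a disc with two branch points. Since $\tau$ commutes with $R$ and reverses orientation, $R$ turns in opposite senses at the two poles. The boundary of the disc therefore has trivial monodromy, and $\partial\Sigma$ has $k$ components.
\item In Lemma~\ref{lem:identity}, $V$ takes values in $\R^4$ and $dV(w)$ gains the term $-\ip{Y,w}x$. Also $K\abs{Y}^2=\abs{Y}^2-\abs{AY}^2$. So \eqref{eq:pointwise} gains $2\abs{Y}^2$ on the right, while $\ip{Z,\eta}=0$. Thus $Q(u)=\sum_{i=1}^4S(V_i)$.
\item Lemma~\ref{lem:mirror} holds for all mirrors, including $\{x_4=0\}$, because $\Delta\xi=-2\xi$ and $\xi\,\partial_\eta\xi=0$. As $V_4$ vanishes on $\partial\Sigma$, the new term $S(V_4)$ is nonnegative. In Proposition~\ref{prop:invariant} we get $V_4=cx_4$ and again $a=b=0$. Then $\ip{V,x}\equiv0$ forces $c=0$.
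\end{itemize}
Label functions on $M$ by their parities in $(x_3,x_4)$. The class $(+,+)$ has index $2k-1$ and nullity $1$, and the class $(-,+)$ has index $1$ and nullity $2$. The hypotheses are symmetric in $x_3$ and $x_4$, so the class $(+,-)$ also has index $1$ and nullity $2$.

The class $(-,-)$ contains the Jacobi field of the rotations in the $x_3x_4$-plane. It is nonzero, because these rotations move the isolated umbilic $q$. Suppose that this class had two independent eigenfunctions with $\lambda\leq0$. Some nonzero combination, restricted to $\Sigma$, would be orthogonal to the single $\tau$-odd eigenfunction with $\lambda<0$, and would have $Q\leq0$. It would thus be a Jacobi field satisfying both Neumann and Dirichlet conditions on $\partial\Sigma$, contradicting unique continuation. So this class has index $0$ and nullity $1$. The totals are $2k+1$ and $6$.
\end{proof}

\appendix
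\section{Structure of prismatic \texorpdfstring{$k$}{k}-noids}

\begin{lemma}\label{lem:structure}
Let $\Sigma$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{it:mirror} $\Sigma$ meets each mirror orthogonally. Every $\gamma\in G$ satisfies $\nu\circ\gamma=\gamma\nu$.
\item\label{it:poles} $\Sigma$ meets the $x_3$-axis in exactly two points $q$ and $\tau q$. They are interior points with horizontal tangent planes. The rotation $R$ permutes the boundary components cyclically.
\item\label{it:hopf} The Hopf differential vanishes to order $k-2$ at $q$ and $\tau q$, and nowhere else.
\item\label{it:rot} If $e\neq0$, then $r_e\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:mirror} Being connected and symmetric, $\Sigma$ meets each mirror $\Pi$. At a common point the tangent plane is invariant under the reflection, so it equals $\Pi$ or is orthogonal to $\Pi$. In the first case the reflection is an isometry of $\Sigma$ with trivial differential at a fixed point. It is then the identity on $\Sigma$, which makes $\Sigma$ a flat disc. So the second case holds. The reflection then preserves $\nu$ at that point and hence everywhere, and reflections generate $G$.

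\ref{it:poles} At a point of the axis the tangent plane is $R$-invariant, hence horizontal as $k\geq3$. Such a point is isolated. It is not on $\partial\Sigma$, where the tangent plane contains $x$, and it is not the origin, by \ref{it:mirror}. Let $n$ be the number of these points. The group $\ip{R}$ preserves orientation and acts freely off the axis, so the Riemann--Hurwitz formula gives
\[
2-k=\chi(\Sigma)=k\,\chi\bigl(\Sigma/\ip{R}\bigr)-n(k-1).
\]
Hence $n\equiv2\pmod k$. The quotient is connected with nonempty boundary, so $\chi(\Sigma/\ip{R})\leq1$ and $n\leq2$. Thus $n=2$ and the quotient is a disc. Its boundary is connected, so $R$ permutes the $k$ boundary components transitively.

\ref{it:hopf} The Hopf differential is not identically zero, and it is real along the line of curvature $\partial\Sigma$. By Schwarz reflection it extends to the double of $\Sigma$, a closed surface of genus $k-1$, on which it has $4(k-2)$ zeros counted with multiplicity. At $q$ and $\tau q$ it is invariant under $z\mapsto e^{i\theta}z$. Its expansion therefore contains only terms $z^m\,dz^2$ with $k\mid m+2$, so it vanishes to order at least $k-2$. These two points and their copies in the double account for all the zeros.

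\ref{it:rot} If $r_e\equiv0$, all rotations about $e$ preserve $\Sigma$. By continuity they fix the umbilic $q$, so $e$ is vertical. They also preserve each boundary component. Since $R$ is one of them, this contradicts \ref{it:poles}.
\end{proof}

\end{document}
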